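# Gotzmann ideals with n+2 generators and the classification of inflexible Hilbert functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murai and Hibi classified the Gotzmann ideals of $K[x_1,\dots,x_n]$ with at most $n$ generators, and showed that their Hilbert functions determine the graded Betti numbers. Over any field, we classify the Gotzmann ideals with at most $n+2$ generators. For ideals with no linear form and no common factor, we give normal forms up to $2n-2$ generators. We also determine all Hilbert functions that determine the graded Betti numbers, and all that force the Murai–Hibi normal form in every degree.

## 1. Introduction

Let $K$ be a field, $S=K[x_1,\dots,x_n]$ with $n\ge2$, and $\mathfrak m=(x_1,\dots,x_n)$. All ideals are homogeneous. Write $H(I,t)=\dim I_t$, and let $\mu(I)$ be the minimal number of generators of $I$. Monomials are ordered lexicographically with $x_1>\dots>x_n$.

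For $V\subseteq S_d$, let $\operatorname{Lex}V$ be the span of the $\dim V$ largest monomials of degree $d$. By Macaulay's theorem, $\dim S_1V\ge\dim S_1\operatorname{Lex}V$, and $I^{\rm lex}=\bigoplus_d\operatorname{Lex}I_d$ is an ideal. The space $V$ is *Gotzmann* if equality holds. An ideal is *Gotzmann* if all its components are. This is equivalent to $\mu(I)=\mu(I^{\rm lex})$, and to equality of all graded Betti numbers of $I$ and $I^{\rm lex}$ [HH, Corollary 1.4].

A Hilbert function is *inflexible* if all ideals having it share the same graded Betti numbers. Equivalently, all these ideals are Gotzmann.

### Previous results

A nonzero proper ideal $I$ is *critical* if $\mu(I^{\rm lex})\le n$.

**Theorem (Murai–Hibi [MH, Theorem 1.1]).** *For a nonzero proper ideal $I$, the following are equivalent.*

1. *$I$ is critical.*
2. *After a linear change of coordinates, $I=(f_1x_1,\ f_1f_2x_2,\ \dots,\ f_1\cdots f_{s-1}x_{s-1},\ f_1\cdots f_s)$, with $s\le n$, nonzero forms $f_j\in K[x_j,\dots,x_n]$, and $\deg f_s>0$.*
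3. *$I$ is Gotzmann and $\mu(I)\le n$.*

The *type* of a critical ideal is the sequence of degrees of its generators.

This theorem gives a normal form, and it shows that critical Hilbert functions are inflexible. To my knowledge, $n$ has remained the best bound on the number of generators in such a classification. Other classifications concern monomial ideals [M, OOS, HM, BE], or saturated ideals with special Hilbert polynomials [St, SS, R].

For inflexibility, sufficient conditions are due to Peeva [P] and to Murai and Hibi [MH, Theorems 4.3 and 4.14]. The latter authors also discuss $n=2$, and show by example that their conditions are not necessary. I know of no earlier characterization for $n\ge3$. Trung [T] recently solved a related uniqueness problem for generic initial ideals of Artinian algebras with Lefschetz properties.

### New normal forms

Call a nonzero proper ideal *primitive* if it contains no nonzero linear form and its elements have no common factor. Consider four families.

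**(I)** $I=x_1Q+CS$. Here $C\subset K[x_2,\dots,x_n]$ is critical of initial degree $d\ge2$, and $Q$ is Gotzmann with $\mathfrak m^{d-1}\subseteq Q\subseteq\mathfrak m$. Then $\mu(I)=\mu(Q)+\mu(C)$.

**(II)** $I=x_1P+f\mathfrak m$, with $n\ge3$. Here $P$ is generated by $n-1$ independent linear forms, and $f\in P\setminus(x_1)$ is a form of degree at least $2$. Then $\mu(I)=2n-2$.

**(III)** $I=A+(I_X)_{\ge d}+(I_Y)_{\ge e}$, with $n=3$ and $e>d$. Here $A$ is critical, $Y\subseteq X\subset\mathbb P^2$ are finite subschemes with $A\subseteq I_X$, and one row of the table applies. Then $\mu(I)=5$.

| type of $A$ | $d$ | $\deg X$ | $\deg Y$ |
|---|---|---|---|
| $(2)$ | $3$ | $3$ | $3$ |
| $(2,2)$ | $\ge3$ | $d$ or $d-1$ | $d-1$ |
| $(2,3)$ | $\ge4$ | $d$ | $d$ |
| $(2,3,c)$, $c\ge3$ | $>c$ | $d$ | $d$ |

**(IV)** $I=\sum_{j=1}^s g_j\mathfrak m^{d_j-\deg g_j}$, with $n=2$. Here $2\le d_1<\dots<d_s$, the $g_j$ are nonzero forms, $\deg g_1\le d_1$, $g_{j+1}$ properly divides $g_j$, and $g_s=1$. Then $\mu(I)=d_1+1$.

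**Theorem A.** *All these ideals are primitive and Gotzmann. Conversely, after a linear change of coordinates, a primitive Gotzmann ideal $I$ belongs to*

1. *family (I) or (II), if $n\ge3$ and $\mu(I)\le2n-2$;*
2. *family (I) or (III), if $n=3$ and $\mu(I)=5$;*
3. *family (IV), if $n=2$.*

Part 3 is elementary and is included for completeness.

**Theorem B.** *A nonzero proper ideal is Gotzmann with at most $n+2$ generators if and only if it is critical or, after a linear change of coordinates, equals*
$$(f_1x_1,\ f_1f_2x_2,\ \dots,\ f_1\cdots f_kx_k)+f_1\cdots f_{k+1}I'S.$$
*Here $0\le k\le n-2$, the $f_j\in K[x_j,\dots,x_n]$ are nonzero forms, and $I'$ is a member of (I)–(IV) in the $r=n-k$ variables $x_{k+1},\dots,x_n$, with $\mu(I')\le r+2$.*

*If $I'$ is in family (I), then in some basis $y_1,\dots,y_r$ of the linear forms, its ideal $Q$ is either $(y_1,\dots,y_{r-1},y_r^a)$ or $(y_1,\dots,y_{r-2})+(Q')$, where $Q'\subset K[y_{r-1},y_r]$ is in family (IV) with $d_1=2$.*

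### All inflexible Hilbert functions

Let $H$ be the Hilbert function of a proper lex ideal $L$. For $d\ge1$, define two sets of monomials of degree $d$:

- $G_d$ consists of the minimal generators of $L$ of degree $d$.
- $N_d$ consists of the $v\notin L$ such that either $vx_n\in L$, or both $x_n\nmid v$ and $vx_{n-1}\in L$.

**Theorem C.** *$H$ is inflexible if and only if the following holds whenever $G_d$ and $N_d$ are both nonempty. Write the largest element of $G_d$ as $wx_i^a$, with $a\ge1$ and $w\in K[x_1,\dots,x_{i-1}]$. Then*

**(a)** $G_d\cup N_d\subseteq wx_i^{a-1}\{x_i,\dots,x_n\}$, *or*

**(b)** $|G_d|=1$ *and* $N_d\subseteq wK[x_i,\dots,x_n]$.

The condition in degree $d$ depends only on $n$, $H(d-1)$, $H(d)$ and $H(d+1)$. Thus inflexibility can be tested on triples of consecutive values, and is independent of the field.

Following [MH], call $V\subseteq S_d$ *critical* if it is $0$, $S_d$, or a component of a critical ideal.

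**Theorem D.** *All components of all ideals with Hilbert function $H$ are critical if and only if $H$ is inflexible and the following holds for every $d$.*

**(c)** *If the smallest monomial of $L_d$ is divisible by $x_{n-1}$ and has $x_n$-exponent $k$, then $x_n^{k+2}$ divides no element of $G_d$.*

Theorem C is the sharp form of the implication $1\Rightarrow3$ of Murai and Hibi. Theorem D is the sharp degreewise form of $1\Rightarrow2$.

**Example.** Let $L=x_1\mathfrak m+(x_2^3)+\mathfrak m^4$. For $n\ge4$, the sets $N_2,N_4$ are empty and (b) holds in degree $3$. So $H$ is inflexible, although neither Theorem 4.3 nor Theorem 4.14 of [MH] applies. For $n=4$, the quotient has Hilbert function $(1,4,6,9)$. For $n=3$, we have $N_2=\{x_2^2\}$ and $H$ is not inflexible.

## 2. Preliminaries

"Generator" means minimal generator. For $V\subseteq S_d$, let $V^{\rm sat}$ be the saturation of the ideal $(V)$.

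For a monomial $z\ne1$, let $\max(z)$ be the largest index of a variable dividing $z$. Call $z/x_{\max(z)}$ its *prefix*. A monomial of a lex ideal $L$ is a generator exactly when its prefix is not in $L$. The generators of degree $d$ are the smallest monomials of $L_d$.

If $V$ is spanned by monomials of positive degree, counting monomials by their prefixes gives
$$\dim S_1V\ \ge\sum_{y\in V\text{ monomial}}(n-\max(y)+1).\tag{2.1}$$
Equality holds exactly when every monomial of $S_1V$ has its prefix in $V$. Lex segments have this property, so they satisfy $S_1V:x_n=V$.

For a lex segment $V\subseteq S_d$, the ideal $V^{\rm sat}$ is lex and generated in degrees at most $d$. Its component in degree $t\le d$ is $V:x_n^{d-t}$.

The critical lex ideals are
$$(u_1,\dots,u_s),\qquad u_j=x_1^{b_1}\cdots x_j^{b_j}\,x_j,\quad b_j\ge0,\quad 1\le s\le n.\tag{2.2}$$
Those with $s\le n-1$ are exactly the nonzero proper saturated lex ideals [MH, §2 and Lemma 4.6].

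We use three standard theorems; see [G1] and [BH, §§4.2–4.3].

**Persistence (Gotzmann).** If $V\subseteq S_d$ is Gotzmann, then $(V)$ has a linear resolution and the Hilbert function of $(\operatorname{Lex}V)$. In particular $(V)$ is Gotzmann and $(V^{\rm sat})_d=V$.

**Regularity (Gotzmann).** Let $D\neq S$ be a saturated lex ideal generated in degrees at most $r$. A saturated ideal $J$ with the Hilbert polynomial of $D$ is $r$-regular. Hence $H(J,t)=H(D,t)$ for $t\ge r-1$, and $J_t$ is Gotzmann for $t\ge r$.

**Restriction (Green).** Let $K$ be infinite. The image of $V$ modulo a general linear form has dimension at least that of the image of $\operatorname{Lex}V$ modulo $x_n$.

**Lemma 2.1.**

1. *For a nonzero form $f$, the space $fV$ is Gotzmann if and only if $V$ is.*
2. *For $t\ge1$ and $V\subseteq K[x_2,\dots,x_n]_t$, the space $x_1S_{t-1}\oplus V$ is Gotzmann if and only if $V$ is Gotzmann in $K[x_2,\dots,x_n]$.*
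3. *The Hilbert function of a nonzero ideal $I$ determines $\deg\gcd(I)$.*

*Proof.* Parts 1 and 2 follow from $\operatorname{Lex}(fV)=x_1^{\deg f}\operatorname{Lex}V$ and $\operatorname{Lex}(x_1S_{t-1}\oplus V)=x_1S_{t-1}\oplus\operatorname{Lex}V$. For part 3, write the Hilbert series of $S/I$ as $p(z)/(1-z)^{n-1}$. Then $p(1)=\deg\gcd(I)$. ∎

**Lemma 2.2.** *In the notation (2.2), put $w=x_1^{b_1}\cdots x_{i-1}^{b_{i-1}}$ and $T=K[x_i,\dots,x_n]$. Suppose $I$ has the Hilbert function of $(u_1,\dots,u_{i-1})+wL'S$, where $L'\subset T$ is a nonzero proper lex ideal. Then there is an ideal $I'\subset T$ with the Hilbert function of $L'$ such that, for each $a\ge1$, $I_{a+\deg w}$ is Gotzmann if and only if $I'_a$ is.*

*Proof.* The case $i=1$ is trivial. For $i>1$, the given monomial ideal is $x_1^{b_1}((x_1)+L''S)$, where $L''\subset K[x_2,\dots,x_n]$ is a nonzero proper ideal of the same shape. By Lemma 2.1(3), $I=f_1I_1$ with $\deg f_1=b_1$. By its Hilbert function, $I_1$ is proper and contains a linear form. After a change of coordinates, $I_1=(x_1)+I''S$, where $I''$ has the Hilbert function of $L''$. Apply induction and Lemma 2.1(1),(2). ∎

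## 3. Rigidity of saturated ideals

The argument in this section adapts the appendix of [MH]. A bar denotes reduction modulo $x_n$ for the lex ideals $C$ and $D$, and reduction modulo $\ell$ otherwise.

**Lemma 3.1.** *Let $C$ be a lex ideal with no generator of degree at most $e$ involving $x_{n-1}$ or $x_n$. Let $J$ be an ideal and $\ell\ne0$ a linear form with $(J:\ell)_t=J_t$ for $t<e$. Suppose $H(\bar J,e)\le H(\bar C,e)$.*

*Then $H(J,t)\le H(C,t)$ for $t\le e$. If equality holds for $t=e$, it holds for all $t\le e$.*

*Proof.* For $t\le e$ we have $(\bar J^{\rm lex})_t\subseteq\bar C_e:x_{n-1}^{e-t}=\bar C_t$. Thus $H(\bar J,t)\le H(\bar C,t)$. For these $t$ we also have $H(J,t)=\sum_{s\le t}H(\bar J,s)$, and likewise for $C$. Both assertions follow. ∎

**Lemma 3.2.** *Let $D$ be a nonzero proper saturated lex ideal whose largest generator degree is $r$. Let $J$ be saturated with the same Hilbert polynomial. Then $H(J,t)\le H(D,t)$ for all $t$. Equality holds for all $t$, so that $J$ is critical, under any one of these conditions:*

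1. *no generator of $D$ involves $x_{n-1}$;*
2. *$H(J,r-2)\ge H(D,r-2)$;*
3. *$J_r\ne S_1J_{r-1}$.*

Case 1 is due to Gotzmann [G2]; see [MH, Proposition A.1]. For results related to case 3, see [N].

*Proof.* We may assume $K$ is infinite, and choose a linear nonzerodivisor $\ell$ on $S/J$. The ideal $J^{\rm lex}$ agrees with $D$ in large degrees, so $J^{\rm lex}\subseteq D$. This proves the inequality. In case 1, apply Lemma 3.1 with $e\gg0$.

Otherwise $D=(u_1,\dots,u_{n-1})$. Its only generator involving $x_{n-1}$ is $u_{n-1}=vx_{n-1}$, of degree $r$. By regularity, $H(J,t)=H(D,t)$ for $t\ge r-1$. By Lemma 3.1 with $e=r-1$, it suffices to prove
$$H(\bar J,r-1)\le H(\bar D,r-1).\tag{3.1}$$
In case 2 this follows by taking first differences.

Suppose (3.1) fails. The lex segment $\bar D_{r-1}+Kv$ generates $\bar D_r$, so Macaulay's theorem gives
$$\dim\bar S_1\bar J_{r-1}\ge H(\bar D,r)=H(\bar J,r).$$
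Thus $\bar J_r=\bar S_1\bar J_{r-1}$. Since $J:\ell=J$, we get $J_r=S_1J_{r-1}$. This proves (3.1) in case 3. ∎

## 4. Proofs of Theorems A and B

### The families are Gotzmann

In (I), we have $I_t=x_1Q_{t-1}$ for $t<d$, and $I_t=x_1S_{t-1}\oplus C_t$ for $t\ge d$. Lemma 2.1 applies. Counting generators degree by degree gives $\mu(I)=\mu(Q)+\mu(C)$.

In (II), put $d=\deg f+1$. For $t<d$, the space $I_t=(x_1P)_t$ is Gotzmann. Since $x_1P:f=(x_1)$, for $t\ge d$ we have
$$H(I,t)=\dim S_{t-1}-1+\dim(S/(x_1))_{t-d+1}.$$
This is also the value for the lex ideal $(x_1)+x_2^{d-1}(x_2,\dots,x_{n-1})$, which is generated in degrees at most $d$. So these components are Gotzmann too. There are $n-1$ generators in each of the degrees $2$ and $d$.

In (III), each component is a component of $A$, or is $(I_Z)_t$ for a finite scheme $Z$ of degree at most $t$. The latter is Gotzmann by regularity with $D=(x_1,x_2^{\deg Z})$. Comparing dimensions shows that $I^{\rm lex}$ is one of the ideals (4.3) below, so $\mu(I)=5$.

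In two variables, saturated ideals are principal. By persistence and Lemma 2.1(1), the nonzero Gotzmann spaces are therefore exactly the spaces $gS_{t-\deg g}$. Hence (IV) lists exactly the primitive Gotzmann ideals, which proves Theorem A(3). An $\mathfrak m$-primary lex ideal in two variables with initial degree $d_1$ has $d_1+1$ generators.

Primitivity is clear in each family.

### The converse for n ≥ 3

A primitive lex ideal can be written as $L=x_1Q_0+C_0S$, where $Q_0=L:x_1$ and $C_0=L\cap K[x_2,\dots,x_n]\ne0$. Let $d\ge2$ be the initial degree of $C_0$. Since $x_2^d\in L$, we have $\mathfrak m^{d-1}\subseteq Q_0\subseteq\mathfrak m$. Therefore
$$\mu(L)=\mu(Q_0)+\mu(C_0),\qquad \mu(Q_0)\ge n.\tag{4.1}$$
This holds for $n=2$ as well. In particular, an $\mathfrak m$-primary lex ideal without linear forms has at least $2n-1$ generators.

Now let $I$ be primitive and Gotzmann, with $n\ge3$ and $\mu(I)\le2n-1$. By Lemma 2.1(3), $L=I^{\rm lex}$ is primitive. Use the notation above, and put
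$$\tau=H(C_0,d)\le\mu(C_0),\qquad J=(I_d)^{\rm sat},\qquad D=(L_d)^{\rm sat}.$$
By persistence, $J_d=I_d$, and $J$ has the Hilbert polynomial of $D$.

Say that $I$ *splits* if some nonzero linear form $\ell$ satisfies $I_t\subseteq(\ell)$ for $t<d$ and $\ell S_{d-1}\subseteq I_d$. In that case choose coordinates with $\ell=x_1$. Then $I=x_1Q+CS$, where $Q=I:x_1$ and $C=I\cap K[x_2,\dots,x_n]$. These ideals have the Hilbert functions of $Q_0$ and $C_0$, and are Gotzmann by Lemma 2.1. By (4.1), $\mu(C_0)\le n-1$, so $C$ is critical. Thus $I$ is in family (I).

Assume from now on that $I$ does not split.

Suppose $\tau\le n-2$. Then $D=(x_1)+x_2^{d-1}(x_2,\dots,x_{\tau+1})$. If $J$ had the Hilbert function of $D$, its linear form would split $I$. So Lemma 3.2 gives
$$\tau=n-2,\qquad J_d=S_1J_{d-1}.$$
By regularity, $H(J,d-1)=\dim S_{d-2}$. If $d=2$, this gives $H(J,2)=n<H(D,2)$, which is impossible. Since $I$ has a generator of degree $d$, we have $I_{d-1}\ne J_{d-1}$, and so $x_n^{d-2}\notin Q_0$. Consequently,
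$$d\ge3\quad\text{and}\quad x_n^{d-1}\text{ is a generator of }Q_0.\tag{4.2}$$

**Proof of A(1).** If $\mu(I)\le2n-2$, then (4.1) gives $\tau\le n-2$. Thus $\tau=\mu(C_0)=n-2$ and $\mu(Q_0)=n$. The lex ideal $Q_0$ is then generated by pure powers, so $Q_0=(x_1,\dots,x_{n-1},x_n^{d-1})$.

Hence $I$ has $n-1$ generators in degree $2$, another $n-1$ in degree $d$, and no others. By persistence and Lemma 2.1(3), the quadrics have a common linear factor. After a change of coordinates, $(I_2)=x_1P$ with $P$ generated by $n-1$ independent linear forms.

Comparing dimensions gives $J_{d-1}=(x_1P)_{d-1}\oplus Kf$ for some $f$. Since $I_d=S_1J_{d-1}$, we obtain $I=x_1P+f\mathfrak m$.

There are $n-1$ generators in degree $d$, so $(x_1P:f)_1$ is one-dimensional. If $x_1$ divided $f$, this space would contain $P_1$, of dimension at least $2$. Thus $x_1\nmid f$. The space must then be $Kx_1$, so $f\in P$. This is family (II).

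**Proof of A(2).** Here $\tau\le2$, and we know (4.2) for $\tau=1$. Let $\tau=2$. If $d=2$, then $J$ is the ideal of a point and $I$ splits. If $x_3^{d-2}\in Q_0$, then $L_{d-1}=x_1S_{d-2}$. Persistence and Lemma 2.1(3) give $I_{d-1}=\ell S_{d-2}$, and again $I$ splits. So (4.2) holds in all cases.

The pair $(\mu(Q_0),\mu(C_0))$ is $(3,2)$ or $(4,1)$. By the remark after (4.1), $x_1\in Q_0$. Therefore $L$ is one of
$$\begin{aligned}
&x_1(x_1,x_2,x_3^{d-1})+(x_2^d,\ x_2^{d-1}x_3^{e-d+1}),&&e\ge d,\\
&x_1(x_1,x_2^2,x_2x_3^{c-2},x_3^{d-1})+(x_2^d),&&3\le c\le d.
\end{aligned}\tag{4.3}$$

Let $A$ be generated by the components of $I$ of degree less than $d$. It is Gotzmann by persistence and has at most three generators, so it is critical. Its type is $(2,2)$ in the first case. In the second case, its type consists of those of $2,3,c$ that are less than $d$.

For $t\ge d$, persistence gives $I_t=(I_{X_t})_t$ for finite schemes $X_d\supseteq X_{d+1}\supseteq\cdots$. These have degree $d$, except that the degree is $d-1$ when $t\ge e$ in the first case. This is family (III); the case $e=d$ corresponds to $X=Y$ in the second row. ∎

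**Proof of Theorem B.** Given a nonzero proper ideal $I$, divide by its greatest common divisor $f_1$. Stop if the result is the unit ideal or is primitive. Otherwise, change coordinates to write the result as $(x_1)+I''S$, with $I''\subset K[x_2,\dots,x_n]$ nonzero and proper, and repeat with $I''$.

If the process ends with the unit ideal, then $I$ has the Murai–Hibi form. Otherwise $I$ has the displayed form with $I'$ primitive. For any ideal of that form, $\mu(I)=k+\mu(I')$, and $I$ is Gotzmann if and only if $I'$ is, by Lemma 2.1. Theorem A covers every primitive $I'$ with $\mu(I')\le r+2$, because $r+2\le2r-2$ for $r\ge4$.

In family (I) we have $\mu(Q)\le r+1$. Remove the linear forms of $Q$, leaving a Gotzmann ideal $Q'$ in $s$ variables. If $s\le1$, then $Q$ has the first stated form. If $s\ge2$, the remark after (4.1) gives $\mu(Q)\ge(r-s)+(2s-1)$. Thus $s=2$ and $\mu(Q')=3$, which is the second form. ∎

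## 5. Theorem C: sufficiency

If $v'>v$ are monomials of the same degree, then $v'x_n\ge vx_{n-1}$. Also $vx_{n-1}\in L$ for every $v\in N_d$. Hence $N_d$ is an interval of monomials immediately following $L_d$.

Assume the criterion, and let $I$ have Hilbert function $H$. We may assume $K$ is infinite. If $G_d=\emptyset$, Macaulay's theorem shows that $I_{d-1}$ is Gotzmann and $I_d=S_1I_{d-1}$. Then $I_d$ is Gotzmann by persistence. This covers all large $d$.

We use descending induction. Suppose $I_{d+1}$ is Gotzmann and $G_d\ne\emptyset$. Put
$$J=(I_{d+1})^{\rm sat},\qquad D=(L_{d+1})^{\rm sat}.$$
These ideals have the same Hilbert polynomial. We have $I_t\subseteq J_t$ for $t\le d+1$, and
$$L_d\subseteq D_d\subseteq L_d+\operatorname{span}N_d.\tag{5.1}$$

**Claim 1.** *Suppose $N_d\subseteq D$. Let $c\le d$ be such that $D$ has no generators in degrees $c+1,\dots,d$. Then $J_c$ is Gotzmann of dimension $H(D,c)$, and it generates $J$ in degrees $c,\dots,d$.*

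*Proof.* If $D$ has no generator of degree $d+1$, the first assertion follows from regularity, or is trivial when $D=S$.

Otherwise the last generator $u_s$ of $D$ has degree $d+1$. If $s=n-1$, its prefix lies in $N_d\setminus D$, contrary to hypothesis. So $s\le n-2$. By Lemma 3.2(1), $J$ has the Hilbert function of $D$. It is therefore critical, hence Gotzmann.

The second assertion follows from persistence and $H(J,t)\le H(D,t)$. ∎

If $N_d=\emptyset$, then (5.1) and Claim 1 with $c=d$ show that $I_d=J_d$ is Gotzmann. Assume henceforth that $N_d\ne\emptyset$.

We will use Claim 1 in the following situation:
$$\text{the smallest element of }N_d\text{ is }yx_n^{d-c},\text{ where }c=\deg y<d.\tag{5.2}$$
Here $yx_n^{d+1-c}\in L$. So for $c\le t\le d$, the space $D_t$ is the lex segment ending with $yx_n^{t-c}$, and Claim 1 applies.

**Claim 2.** *Assume (5.2) and $D_c=L_c\oplus Ky$. Then $I_d$ is Gotzmann if $c=d-1$. It is also Gotzmann if $c=d-2$ and $\dim D_t/L_t=2$ for $t=d-1,d$.*

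*Proof.* The ideals $(J_c)$ and $(D_c)$ have linear presentations and the same Hilbert function. The modules
$$(J_c)/(I_c,\dots,I_d)\qquad\text{and}\qquad(D_c)/(L_c,\dots,L_d)$$
are cyclic and have equal dimensions through degree $d$. Each has the form $(S/\mathfrak a)(-c)$, with $\mathfrak a$ generated in degrees at most $d-c$.

In the first case, both ideals $\mathfrak a$ are generated by the same number of independent linear forms. In the second, each is generated by $n-2$ independent linear forms and one further quadric. In either case the modules have equal dimensions in degree $d+1$. Hence $\dim S_1I_d=\dim S_1L_d$. ∎

Write the largest element of $G_d$ as $wx_i^a$, with $w=x_1^{b_1}\cdots x_{i-1}^{b_{i-1}}$. In the notation (2.2), set
$$f=wx_i^{a-1},\qquad C=(u_1,\dots,u_{i-1}),\qquad T=K[x_i,\dots,x_n].$$
The monomials of degree $d$ greater than $wx_i^a$ span both $C_d$ and $S_1L_{d-1}$. Taking the colon by $x_n$ gives
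$$L_{d-1}=C_{d-1}.$$
It follows that $C$ is generated in degrees at most $d-1$. In particular, $a\ge2$ if $i\ge2$. The largest monomial of degree $d-1$ outside $L$ is $f$. These facts use only $G_d\neq\emptyset$.

Since $N_d\ne\emptyset$, each of (a) and (b) implies that $x_n$ divides no element of $G_d$. In particular $i\le n-1$.

**Claim 3.** *Suppose some ideal $A$ satisfies $A_{d-1}=I_{d-1}$ and $H(A,t)=H(C,t)$ for all $t\le d-1$. Then $I_d$ is Gotzmann.*

*Proof.* Put $y=f$ if (a) holds, and $y=w$ otherwise. Let $c=\deg y$ and $E=C+(y)=C\oplus yT$. Then $G_d\cup N_d\subseteq yT$. For $t\ge c$, the space $E_t$ is the lex segment ending with $yx_n^{t-c}$.

We first find a Gotzmann space $Y\subseteq S_{d+1}$ with $S_1I_d\subseteq Y$ and $\operatorname{Lex}Y\subseteq E$. If $L_{d+1}\subseteq E$, take $Y=I_{d+1}$. Otherwise $yx_n^{d+1-c}\in L$. Since $\emptyset\neq N_d\subseteq yT$, condition (5.2) holds. By Claim 1 we can take $Y=S_{d+1-c}J_c$.

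Consider the ideal
$$\tilde I=A_0\oplus\dots\oplus A_{d-1}\oplus I_d\oplus(Y).$$
By persistence, $C\subsetneq\tilde I^{\rm lex}\subseteq E$. Thus $\tilde I^{\rm lex}=C\oplus wL'$ for a lex ideal $L'\subset T$ of initial degree $a$, with $H(L',a)=|G_d|$. Let $I'$ be the ideal obtained from $\tilde I$ by Lemma 2.2. It suffices to show that $I'_a$ is Gotzmann.

Under (b), this space is one-dimensional. Under (a), $L'\subseteq(x_i^{a-1})$, so $\deg\gcd(I')\ge a-1$. Then $I'_a$ is one-dimensional, or is a form times a space of linear forms. Such spaces are Gotzmann. ∎

We finish by considering three cases.

**Case 1: (a) holds and $fx_n\in N_d$.** Apply Claim 2 with $y=f$.

**Case 2: (a) holds and $fx_n\notin N_d$.** By (5.1), every monomial of $D_d$ divisible by $x_n$ lies in $C$. Hence $D_t=C_t$ for $t\le d-1$. Since $H(J,d-1)\le H(D,d-1)$, we get $J_{d-1}=I_{d-1}$.

The largest generator degree $r$ of $D$ is $d$ or $d+1$. If $r=d+1$, Lemma 3.2(2) applies.

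Suppose $r=d$. For $v\in N_d$, the monomial $vx_{n-1}\in D$ is not a generator, so its prefix $v$ is in $D$. Thus
$$H(J,d)=H(D,d)>H(I,d)\ge\dim S_1J_{d-1},$$
and Lemma 3.2(3) applies.

In both cases $J$ has the Hilbert function of $D$. Apply Claim 3 with $A=J$.

**Case 3: (b) holds and (a) fails.** Put $V=I_{d-1}$. If $V$ is Gotzmann, then $V^{\rm sat}$ has the Hilbert function of $C$. This is trivial for $i=1$, and otherwise follows from persistence and Lemma 3.2(1). Apply Claim 3 with $A=V^{\rm sat}$.

We may therefore assume that $V$ is not Gotzmann. Then $i\ge2$ and $G_{d-1}\ne\emptyset$. Since $|G_d|=1$,
$$\dim S_1V=H(C,d)+1.\tag{5.3}$$

*Subcase $i\le n-2$.* Choose a general linear form $\ell$. We have
$$\dim S_1V=\dim\bar S_1\bar V+\dim(S_1V:\ell),\qquad H(C,d)=H(\bar C,d)+\dim V.$$
Hence
$$\big[\dim\bar S_1\bar V-H(\bar C,d)\big]+\big[\dim(S_1V:\ell)-\dim V\big]=1.\tag{5.4}$$
Green's theorem gives $\dim\bar V\ge H(\bar C,d-1)$, so both brackets are nonnegative.

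If Green's inequality were strict, $\operatorname{Lex}\bar V$ would contain $f$. By Macaulay's theorem and (2.1) in $n-1$ variables, the first bracket would be at least $n-i\ge2$. Therefore $\dim\bar V=H(\bar C,d-1)$.

If the first bracket were zero, $\bar V$ would be Gotzmann. By persistence, the reduction of $V^{\rm sat}$ would have the Hilbert polynomial of $\bar C$. Lemma 3.1 with $e\gg0$ would give $H(V^{\rm sat},d)\le H(C,d)$, contradicting (5.3).

So the second bracket is zero, that is, $S_1V:\ell=V$. Define
$$A_t=V:\ell^{d-1-t}\qquad(0\le t\le d-1).$$
For $t<d-1$ we have $\ell^{d-1-t}S_1A_t\subseteq S_1V$. Hence $\ell^{d-2-t}S_1A_t\subseteq V$, which says $S_1A_t\subseteq A_{t+1}$. These spaces are therefore the components of an ideal $A$ through degree $d-1$.

By construction, $(A:\ell)_t=A_t$ for $t<d-1$. Lemma 3.1 with $e=d-1$ shows that $A$ satisfies the hypothesis of Claim 3.

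*Subcase $i=n-1$.* Now $f\in N_{d-1}$, so (a) or (b) holds in degree $d-1$ as well. Thus $x_n$ divides no element of $G_{d-1}$. The smallest element of $G_{d-1}$ is the monomial immediately preceding $f$, namely $wx_{n-2}x_n^{a-2}$. It follows that $a=2$ and
$$L_{d-2}=L_{d-1}:x_n=C_{d-2}.$$
In degree $d$, (b) holds and (a) fails, so $N_d=\{wx_{n-1}x_n,\ wx_n^2\}$. Thus (5.2) holds with $y=w$ and $c=d-2$. For $t=d-2,d-1,d$, the spaces $D_t/L_t$ have respective bases
$$\{w\},\qquad\{wx_{n-1},wx_n\},\qquad N_d.$$
Claim 2 applies. This completes the induction. ∎

## 6. Theorem C: necessity

For $u\in G_d$ and a monomial $v\notin L$ of degree $d$, let $V(u,v)$ be obtained from $L_d$ by replacing the basis monomial $u$ with $v$.

**Lemma 6.1.** *Suppose $vx_{n-1}\in L$. Let $s\ge1$, and assume that $vx_n\in L$ or $x_n^s\nmid v$. Suppose $z$ is the smallest monomial of degree $d$ that is greater than $v$ and divisible by $x_n^s$. If $z=u$ or $z\notin L$, then some monomial ideal $I$ with Hilbert function $H$ has $I_d=V(u,v)$.*

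*Proof.* Put $v_t=vx_n^{t-d}$ and $z_t=zx_n^{t-d}$. Since $zx_n\ge vx_{n-1}$, we have $z_t\in L$ for $t>d$.

Set $I_t=L_t$ for $t<d$, and $I_d=V(u,v)$. For $t>d$, set $I_t=L_t$ if $v_t\in L$. Otherwise obtain $I_t$ from $L_t$ by replacing $z_t$ with $v_t$. The dimensions are correct, and $S_1I_{d-1}\subseteq I_d$ because $u$ is a generator.

Let $t\ge d$. If $v_{t+1}\in L$, then $S_1I_t\subseteq L_{t+1}=I_{t+1}$. Suppose $v_{t+1}\notin L$. Then $v_t\notin L$, $z_t\notin I_t$, and $x_n^s\nmid v$. We check each monomial of $I_t$.

First, $v_tx_n=v_{t+1}\in I_{t+1}$. For $j<n$, the monomial $v_tx_j$ lies in $L$ and has smaller $x_n$-exponent than $z_{t+1}$. So it lies in $I_{t+1}$.

Any other monomial $y\in I_t$ lies in $L$, so we need only exclude $yx_j=z_{t+1}$. Since $y\ne z_t$, this equation would give $j<n$ and $y=(zx_n/x_j)x_n^{t-d}$. The monomial $zx_n/x_j$ is smaller than $z$ and divisible by $x_n^s$, so it is at most $v$. Then $y\le v_t$, contradicting $y\in L$. ∎

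**Lemma 6.2.** *The space $V(u,v)$ is not Gotzmann if $\max(v)<\max(u)$. Nor is it Gotzmann if $\max(v)=\max(u)=p$ and $vx_{p-1}=ux_p$.*

*Proof.* In the first case, the right side of (2.1) exceeds $\dim S_1L_d$. In the second it equals $\dim S_1L_d$, but (2.1) is strict: the monomial $ux_p\in S_1V(u,v)$ has prefix $u\notin V(u,v)$. ∎

Suppose $G_d$ and $N_d$ are nonempty and both (a) and (b) fail. We construct an ideal with Hilbert function $H$ that is not Gotzmann. Every $v\in N_d$ satisfies the hypotheses on $v$ in Lemma 6.1 with $s=1$.

**Case 1: $x_n$ divides some element of $G_d$.** Let $z$ be the smallest such element, and let $v$ be the largest element of $N_d$.

If $x_n\nmid v$, both lemmas apply with $u=z$. If $x_n\mid v$ and $x_{n-1}\mid z$, then $v=zx_n/x_{n-1}$, and again both apply with $u=z$.

In the remaining case, $x_n\mid v$ and $z=px_qx_n^c$, with $c\ge1$, $q\le n-2$ and $p\in K[x_1,\dots,x_q]$. The monomials following $z$, up to and including $v$, are
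$$z'=px_{q+1}^{c+1}\ >\ px_{q+1}^cx_{q+2}\ >\ \cdots\ >\ px_{q+1}^cx_n=v.$$
In particular $z'\in G_d$. Let $V$ be spanned by $z-z'$ and the monomials of $L_d+Kv$ other than $z,z'$. Then $\dim V=H(d)$ and $S_1L_{d-1}\subseteq V$. Also $S_1V\subseteq L_{d+1}$, since $vx_n\in L$. Replacing $L_d$ by $V$ therefore gives an ideal with Hilbert function $H$.

For $j<n$, the monomial $zx_j/x_n$ is greater than $z$ and lies in $V$. So $zx_j\in S_1V$. For $j\ne q+1$, the monomial $z'x_j/x_{q+1}$ is at least $v$ and differs from $z$ and $z'$. So $z'x_j\in S_1V$.

Multiplying $z-z'$ by $x_n$ and by $x_{q+1}$ now gives $zx_n,\ z'x_{q+1}\in S_1V$. Hence $S_1V=S_1(L_d+Kv)$. This strictly contains $S_1L_d$, so $V$ is not Gotzmann.

**Case 2: $x_n$ divides no element of $G_d$.** With $f=wx_i^{a-1}$, we have $G_d=f\{x_i,\dots,x_j\}$ for some $j<n$. Put $u=fx_j$.

Suppose $j>i$. Since (a) fails, $N_d$ contains $z=fx_n$ and the next monomial $v$. Thus $f\ne1$. Since also $a\ge2$ whenever $i\ge2$, we have $a\ge2$, and so $v=fx_{i+1}^2/x_i$. Then $\max(v)=i+1\le j$. If equality holds, $vx_i=ux_{i+1}$.

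Suppose $j=i$. Since (b) fails, $N_d$ contains $z=wx_n^a$ and the next monomial $v$. Thus $w\ne1$, and $v=wx_{q+1}^{a+1}/x_q$ with $q=\max(w)$. Then $\max(v)=q+1\le i$. If equality holds, $vx_{i-1}=ux_i$.

In both situations $z\notin L$, so Lemmas 6.1 and 6.2 apply. This proves Theorem C. ∎

## 7. Proof of Theorem D

**Lemma 7.1.** *Let $I$ be Gotzmann, and suppose $L=I^{\rm lex}$ satisfies (c). Then $(I_d)^{\rm sat}$ and $(L_d)^{\rm sat}$ have the same Hilbert function for every $d$.*

*Proof.* Use induction on $d$, and put $J=(I_d)^{\rm sat}$ and $D=(L_d)^{\rm sat}$. The cases $D=0$ and $D=S$ are trivial. By Lemma 3.2(1), we may assume $D=(u_1,\dots,u_{n-1})$. Let $r=\deg u_{n-1}$ and $k=d-r$. The smallest monomial of $L_d$ is $u_{n-1}x_n^k$.

Let $y\in D_{r-2}$ be a monomial. By (c), $yx_n^{k+2}\in L_d$ is not a generator. Hence $yx_n^{k+1}\in L_{d-1}$, and $y\in(L_{d-1})^{\rm sat}$. By induction,
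$$H(J,r-2)\ge H((I_{d-1})^{\rm sat},r-2)\ge H(D,r-2).$$
Apply Lemma 3.2(2). ∎

Suppose $H$ is inflexible and (c) holds. For any $I$ with Hilbert function $H$, Lemma 7.1 shows that $(I_d)^{\rm sat}$ is critical, zero, or $S$. Its component in degree $d$ is $I_d$. This proves sufficiency.

The ideals (2.2) satisfy (c). Indeed, only $u_n$ can involve $x_n$, and it is the smallest monomial of the ideal in its degree. So Lemma 7.1 applies to critical ideals. For every critical space $V\subseteq S_d$ and $0\le s\le d$, it gives
$$\dim(V:x_n^s)\ \ge\ H(V^{\rm sat},d-s)\ =\ \dim(\operatorname{Lex}V:x_n^s).\tag{7.1}$$

Critical spaces are Gotzmann, so inflexibility is necessary. Suppose (c) fails in degree $d$. Write the smallest monomial of $L_d$ as $px_{n-1}x_n^k$, with $x_n\nmid p$. The next monomial is $v=px_n^{k+1}$, and $vx_{n-1}\in L$.

Let $z$ be the smallest monomial of $L_d$ divisible by $x_n^{k+2}$. Since (c) fails, $z\in G_d$. Lemma 6.1, with $s=k+2$ and $u=z$, gives an ideal with Hilbert function $H$ and component $V(z,v)$. This space has one fewer monomial divisible by $x_n^{k+2}$ than $L_d$ does. It violates (7.1), so it is not critical. ∎

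## References

[BE] V. Bonanzinga and S. Eliahou, *Gotzmann monomials in four variables*, arXiv:1907.05622.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised ed., Cambridge University Press, 1998.

[G1] G. Gotzmann, *Eine Bedingung für die Flachheit und das Hilbertpolynom eines graduierten Ringes*, Math. Z. 158 (1978).

[G2] G. Gotzmann, *Some irreducible Hilbert schemes*, Math. Z. 201 (1989).

[HH] J. Herzog and T. Hibi, *Componentwise linear ideals*, Nagoya Math. J. 153 (1999).

[HM] A. H. Hoefel and J. Mermin, *Gotzmann squarefree ideals*, Illinois J. Math. 56 (2012), 397–414.

[M] S. Murai, *Gotzmann monomial ideals*, Illinois J. Math. 51 (2007), 843–852.

[MH] S. Murai and T. Hibi, *Gotzmann ideals of the polynomial ring*, arXiv:math/0703620.

[N] U. Nagel, *Comparing Castelnuovo–Mumford regularity and extended degree: the borderline cases*, Trans. Amer. Math. Soc. 357 (2005).

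[OOS] A. Olteanu, O. Olteanu and L. Sorrenti, *Gotzmann lexsegment ideals*, Le Matematiche 63 (2008), 229–241.

[P] I. Peeva, *Consecutive cancellations in Betti numbers*, Proc. Amer. Math. Soc. 132 (2004), 3503–3507.

[R] R. Ramkumar, *Hilbert schemes with two Borel-fixed points*, arXiv:1907.13335.

[SS] R. Skjelnes and G. G. Smith, *Smooth Hilbert schemes: their classification and geometry*, arXiv:2008.08938.

[St] A. P. Staal, *The ubiquity of smooth Hilbert schemes*, arXiv:1702.00080.

[T] V. D. Trung, *When Hilbert functions determine generic initial ideals*, arXiv:2610.07799.
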